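\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Op}{\mathcal{O}_{p}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Dist}{\operatorname{Dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Translation functors for $GL(m|n)$ and the poles of a resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kujawa's theorem that the signature rule governs the effect of translation functors on the irreducible supermodules in category $\mathcal{O}$ for $GL(m|n)$, in every characteristic and for every ordering of the parities. The partial sums of a signature are the orders of the poles of certain traces of the resolvent of the Casimir tensor, and these poles locate the primitive vectors. The proof uses neither lowering operators nor the theory of categorical actions.
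\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In 1995 Kleshchev obtained the modular branching rule for the symmetric groups by studying representations of the general linear group \cite{Kl}. Brundan and Kleshchev \cite{BK} later expressed such rules in terms of translation functors, which are summands of the functors of tensoring with the natural module $V$ and with its dual. Prompted by Brundan's work on $\mathfrak{gl}(m|n,\C)$ \cite{B2}, Kujawa \cite{Ku} extended this picture to a category $\Op$ of representations of the supergroup $GL(m|n)$ in arbitrary characteristic. His main theorem says that a translation functor takes an irreducible supermodule $L(\lambda)$ either to zero or to a self-dual supermodule with irreducible socle. The highest weight of the socle is found by cancelling pairs in a sequence of signs, the signature of $\lambda$.

We know of two approaches to results of this kind. Kujawa's follows Kleshchev and Brundan \cite{B1}. It constructs primitive vectors with lowering operators, and it needs a recursion for these operators, their commutators with the simple root vectors, and several inductions over subsets of the indices. The other approach is categorical. Chuang and Rouquier \cite[Proposition 5.20]{CR} deduce the irreducibility of the socle from the representation theory of affine Hecke algebras, and Losev \cite[Theorem 5.1]{L1} derives the signature rule from their theory and a vanishing theorem for $\operatorname{Ext}$ groups in highest weight categories. See \cite{LW} for a generalization and \cite{BLW} for the categorical action in the case of $\mathfrak{gl}(m|n,\C)$.

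In this article we prove Kujawa's theorem in full (Theorem~\ref{T:main}) from the PBW theorem and elementary highest weight theory. The proof rests on one short computation. Let $\Omega$ be the Casimir tensor acting on $L(\lambda)\otimes V$, and let $v$ be a highest weight vector of $L(\lambda)$. The signed sum of the diagonal entries of $(u-\Omega)^{-1}$ at $v\otimes v_{1},\dots,v\otimes v_{j}$ is given by a product formula, and its order of pole at $u=r$ is the $j$th partial sum of the $r$-signature. An uncancelled $+$ is a position where these partial sums reach a new maximum. At such a position, a Laurent coefficient of the resolvent produces a primitive vector. At any other position, the same formula for a smaller general linear supergroup shows that there is none. Duality and adjunction then identify the socle. The product formula also gives the linkage principle, which is needed to define the functors, so we prove that as well.

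The product formula has a long history. For the full trace it goes back to Perelomov and Popov \cite{PP}; a version for $GL(m|n)$ is in \cite[\S3]{Ku}, and for the related characteristic identities see \cite{G}. The closest precedent for our method is the work of Protsak \cite{P}. He found the minimal polynomial of a simple highest weight $\mathfrak{gl}(n,\C)$-module from the poles of the Harish-Chandra projection of the resolvent, and Lemma~\ref{L:resolvent} is a super analogue of his computation. Minimal polynomials are related to weights and crystals by Brundan, Savage and Webster \cite{BSW}. The description of translation functors by eigenspaces of $\Omega$ is standard \cite{CR,L2}. The symmetry in \S\ref{SS:dual} and the passage from primitive vectors to the socle in \S\ref{S:translation} are adapted from \cite{Ku}, which in turn follows \cite{B1}. What we believe to be new is the proof of Theorem~\ref{T:primitive}, which takes the place of the lowering operators.

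\section{Preliminaries and Main Results}\label{S:prelim}

\subsection{The Superalgebra of Distributions}

Let $k$ be a field of characteristic $p\geq 0$, and regard $\Z/p\Z$ as a subring of $k$. Let $V$ be a superspace of dimension $m|n$, put $N=m+n$, and choose a homogeneous basis $v_{1},\dots,v_{N}$ whose parities $\bar v_{i}$ come in any order. Write $s_{i}=(-1)^{\bar v_{i}}$ and $G=GL(V)$. The matrix units $e_{i,j}$ act by $e_{i,j}v_{l}=\delta_{j,l}v_{i}$.

The Hopf superalgebra $U=\Dist(G)$ is $k\otimes U_{\Z}$, where $U_{\Z}$ is the subring of the enveloping superalgebra of $\mathfrak{gl}(m|n,\C)$ generated by the odd $e_{i,j}$, the divided powers of the even $e_{i,j}$ with $i\neq j$, and the elements $\binom{e_{i,i}}{t}$. The PBW theorem says that the ordered monomials in these generators, with at most one factor for each pair $(i,j)$, form a basis \cite[\S3]{BKu}. Thus $U=U^{-}U^{0}U^{+}$, the three factors being generated by the elements with $i>j$, $i=j$ and $i<j$ respectively.

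\subsection{Highest Weight Theory}

Weights are elements $\lambda=\sum_{i}\lambda_{i}\varepsilon_{i}$ of $X(T)=\bigoplus_{i}\Z\varepsilon_{i}$. They are ordered by taking $\varepsilon_{i}-\varepsilon_{j}$ to be positive for $i<j$. The category $\Op$ consists of the $U$-supermodules which are direct sums of finite dimensional weight spaces, and whose weights are bounded above by the members of a finite set. Submodules are always graded. Homomorphisms may be odd, so a supermodule is isomorphic to its parity shift.

A \emph{primitive vector} is a nonzero homogeneous weight vector killed by every element of $U^{+}$ of positive weight. Any nonzero homogeneous vector of maximal weight is primitive, so every nonzero object of $\Op$ contains a primitive vector. A \emph{highest weight supermodule} of weight $\lambda$ is one generated by a primitive vector $v$ of weight $\lambda$, which we may and do take to be even. It equals $U^{-}v$ and has a unique irreducible quotient $L(\lambda)$. Every irreducible object of $\Op$ arises in this way, and the primitive vectors of $L(\lambda)$ are the nonzero multiples of its generator.

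The graded dual, twisted by the negative of the supertranspose, gives an exact duality $M\mapsto M^{\tau}$ on $\Op$. It preserves characters, so $L(\lambda)^{\tau}\cong L(\lambda)$. Also $(M\otimes W)^{\tau}\cong M^{\tau}\otimes W^{\tau}$ when $W$ is finite dimensional.

\subsection{The Crystal Structure on $X(T)$}

For $\lambda\in X(T)$ define integers
\begin{equation}\label{E:ab}
a_{i}=a_{i}(\lambda)=s_{i}\lambda_{i}+\sum_{l\geq i}s_{l},\qquad b_{i}=b_{i}(\lambda)=a_{i}-s_{i}.
\end{equation}
These are the residues $r_{i}(\lambda+\varepsilon_{i})$ and $r_{i}(\lambda)$ of \cite{Ku}. Adding $\varepsilon_{i}$ to $\lambda$ changes the pair $(b_{i},a_{i})$ to $(a_{i},a_{i}+s_{i})$ and leaves the other pairs alone.

Let $r\in\Z/p\Z$. The \emph{$r$-signature} of $\lambda$ is the sequence whose $i$th term is $+$ if $a_{i}\equiv r$, is $-$ if $b_{i}\equiv r$, and is $0$ otherwise; congruences are modulo $p$. Whenever a $-$ is followed by a $+$ with only zeros in between, replace both by $0$, and continue for as long as possible. The positions of the surviving $+$'s are called \emph{$r$-conormal} for $\lambda$, and those of the surviving $-$'s are called \emph{$r$-normal}. Their numbers are denoted $\varphi_{r}^{*}(\lambda)$ and $\varepsilon_{r}^{*}(\lambda)$ respectively. When the indices in question exist, we put
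\begin{align*}
\tilde f_{r}^{*}(\lambda)&=\lambda+\varepsilon_{j},&&\text{$j$ the largest $r$-conormal index},\\
\tilde e_{r}^{*}(\lambda)&=\lambda-\varepsilon_{j},&&\text{$j$ the smallest $r$-normal index}.
\end{align*}

It remains to define the weight function. If $p=0$, let $P$ be the free abelian group on symbols $\gamma_{a}$ $(a\in\Z)$. If $p>0$, let $P$ be free on $\delta$ and $\Lambda_{r}$ $(r\in\Z/p\Z)$, and put $\gamma_{pd+c}=\Lambda_{c}-\Lambda_{c-1}-d\delta$ for $1\leq c\leq p$. In both cases the elements $\alpha_{a}=\gamma_{a}-\gamma_{a+1}$ satisfy $\alpha_{a}=\alpha_{b}$ if and only if $a\equiv b$. Set $\wt(\lambda)=\sum_{i}s_{i}\gamma_{\max(a_{i},b_{i})}$. This is the function used in \cite{Ku}, where $\max(a_{i},b_{i})$ is written $(\lambda+\rho,\varepsilon_{i})$. We need only its property
\begin{equation}\label{E:wt}
\wt(\lambda+\varepsilon_{i})=\wt(\lambda)-\alpha_{a_{i}},\qquad \wt(\lambda-\varepsilon_{i})=\wt(\lambda)+\alpha_{b_{i}}.
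\end{equation}

\subsection{Main Results}

For $\nu\in P$, let $\Op^{\nu}$ consist of the objects of $\Op$ whose irreducible subquotients $L(\lambda)$ all have $\wt(\lambda)=\nu$. We prove the following linkage principle in \S\ref{S:central}.

\begin{theorem}\label{T:linkage}
Every object $M$ of $\Op$ is a direct sum $\bigoplus_{\nu\in P}M^{\nu}$ with $M^{\nu}\in\Op^{\nu}$.
\end{theorem}

A nonzero object has an irreducible subquotient, so there are no nonzero maps between different $\Op^{\nu}$. Hence $\pr_{\nu}M=M^{\nu}$ is a well defined exact functor. A highest weight supermodule of weight $\lambda$ is indecomposable, so it lies in $\Op^{\wt(\lambda)}$. The \emph{translation functors} are given on $M\in\Op^{\nu}$ by
\[
E_{r}M=\pr_{\nu+\alpha_{r}}(M\otimes V^{*}),\qquad F_{r}M=\pr_{\nu-\alpha_{r}}(M\otimes V).
\]
Our goal is the main theorem of \cite{Ku}, which we prove in \S\ref{S:translation}.

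\begin{theorem}[Kujawa]\label{T:main}
Let $\lambda\in X(T)$ and $r\in\Z/p\Z$.
\begin{enumerate}
\item[(i)] If $\varepsilon_{r}^{*}(\lambda)=0$, then $E_{r}L(\lambda)=0$. Otherwise $E_{r}L(\lambda)$ is nonzero, self-dual and indecomposable, its socle and cosocle are each isomorphic to $L(\tilde e_{r}^{*}(\lambda))$, and it is irreducible exactly when $\varepsilon_{r}^{*}(\lambda)=1$.
\item[(ii)] If $\varphi_{r}^{*}(\lambda)=0$, then $F_{r}L(\lambda)=0$. Otherwise $F_{r}L(\lambda)$ is nonzero, self-dual and indecomposable, its socle and cosocle are each isomorphic to $L(\tilde f_{r}^{*}(\lambda))$, and it is irreducible exactly when $\varphi_{r}^{*}(\lambda)=1$.
\end{enumerate}
\end{theorem}

\section{Central Characters}\label{S:central}

\subsection{The Resolvent}\label{SS:resolvent}

We use the shifted Casimir tensor
\[
\Omega=(m-n)+\sum_{i,j}s_{j}\,e_{i,j}\otimes e_{j,i}.
\]
It commutes with the image of the comultiplication $\Delta$. Over $\C$ this is the invariance of the supertrace form, and the identity descends to $U_{\Z}$ and hence to $U$. So $\Omega$ defines an even endomorphism of $M\otimes V$, natural in $M$.

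For the rest of this subsection $M$ is a highest weight supermodule of weight $\lambda$ with generator $v$. Put
\[
z_{j}=v\otimes v_{j},\qquad M_{j}=\sum_{i\leq j}Uz_{i}\subseteq M\otimes V.
\]
Let $\pi:M\otimes V\to V$ be the linear map which sends $z_{j}$ to $v_{j}$ and kills $M_{\mu}\otimes V$ for all weights $\mu\neq\lambda$.

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item[(i)] The map $\pi$ is $U^{-}$-linear, and $M\otimes V=\sum_{j}U^{-}z_{j}$.
\item[(ii)] The image of $z_{j}$ in $M_{j}/M_{j-1}$ is primitive or zero.
\item[(iii)] $\Omega z_{j}=a_{j}z_{j}+\sum_{i<j}s_{i}e_{j,i}z_{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in U^{-}$ be a weight vector. The first tensor factors of $\Delta(y)-1\otimes y$ have negative weight, so $\pi$ commutes with $y$. The first tensor factors of $\Delta(y)-y\otimes 1$ have weight greater than that of $y$, so induction on the weight shows that $yv\otimes V\subseteq\sum_{j}U^{-}z_{j}$. This proves (i). Part (ii) holds because $yz_{j}=v\otimes yv_{j}$ for $y\in U^{+}$. Finally, since $e_{j,i}v=0$ for $i>j$,
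\[
\Omega z_{j}=(m-n+s_{j}\lambda_{j})z_{j}+\sum_{i<j}s_{i}\,e_{j,i}v\otimes v_{i}.
\]
Substituting $e_{j,i}v\otimes v_{i}=e_{j,i}z_{i}-z_{j}$ gives (iii).
\end{proof}

Let $\theta$ be an even endomorphism of the supermodule $M\otimes V$. By weights there are scalars $d_{j}(\theta)$, depending linearly on $\theta$, such that
\[
\pi\theta z_{j}=d_{j}(\theta)v_{j}.
\]
Define rational functions over $k$ by
\[
\chi_{j}(u)=\prod_{i\leq j}\frac{u-b_{i}}{u-a_{i}}\qquad(0\leq j\leq N).
\]

\begin{lemma}\label{L:resolvent}
Put $D_{i}(u)=\sum_{t\geq 0}d_{i}(\Omega^{t})u^{-t-1}$. Then, in $k[[u^{-1}]]$,
\[
1+\sum_{i\leq j}s_{i}D_{i}(u)=\chi_{j}(u).
\]
\end{lemma}

\begin{proof}
Apply the $U^{-}$-linear map $\pi\Omega^{t}$ to Lemma~\ref{L:basic}(iii). As $e_{j,i}v_{i}=v_{j}$, we get
\[
d_{j}(\Omega^{t+1})=a_{j}d_{j}(\Omega^{t})+\sum_{i<j}s_{i}d_{i}(\Omega^{t}).
\]
Since $d_{j}(1)=1$, this says that $(u-a_{j})D_{j}=1+\sum_{i<j}s_{i}D_{i}$, which is $\chi_{j-1}$ by induction on $j$. Therefore
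\[
1+\sum_{i\leq j}s_{i}D_{i}=\chi_{j-1}\Bigl(1+\frac{s_{j}}{u-a_{j}}\Bigr)=\chi_{j}.\qedhere
\]
\end{proof}

\subsection{The Linkage Principle}

Write $\chi^{\lambda}$ for the function $\chi_{N}$ attached to $\lambda$, and put $|\lambda|=\sum_{i}\lambda_{i}$.

\begin{lemma}\label{L:wt}
If $\chi^{\lambda}=\chi^{\mu}$ and $|\lambda|=|\mu|$, then $\wt(\lambda)=\wt(\mu)$.
\end{lemma}

\begin{proof}
Let $a=a_{i}(\lambda)$. Adding $\varepsilon_{i}$ to $\lambda$ increases $|\lambda|$ by $1$, subtracts $\alpha_{a}$ from $\wt(\lambda)$, and multiplies $\chi^{\lambda}$ by $(u-a)^{2}/\bigl((u-a-1)(u-a+1)\bigr)$. Going from $\lambda$ to $\mu$ by such steps and their inverses, we obtain integers $c_{r}$ $(r\in\Z/p\Z)$, almost all zero, with
\[
|\mu|-|\lambda|=\sum_{r}c_{r},\quad \wt(\lambda)-\wt(\mu)=\sum_{r}c_{r}\alpha_{r},\quad \frac{\chi^{\mu}}{\chi^{\lambda}}=\prod_{r}(u-r)^{2c_{r}-c_{r-1}-c_{r+1}}.
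\]
By hypothesis each $c_{r}$ is the average of $c_{r-1}$ and $c_{r+1}$. Considering a largest one, we see that they are all equal. Their sum is zero, so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:linkage}]
Let $v_{1}^{*},\dots,v_{N}^{*}$ be the dual basis of $V^{*}$. For $M\in\Op$ and $t\geq0$, let $C_{t}$ be the composite
\[
M\longrightarrow M\otimes V\otimes V^{*}\xrightarrow{\ \Omega^{t}\otimes 1\ }M\otimes V\otimes V^{*}\longrightarrow M,
\]
where the outer maps come from the homomorphisms $1\mapsto\sum_{i}v_{i}\otimes v_{i}^{*}$ and $v_{i}\otimes v_{j}^{*}\mapsto s_{i}\delta_{i,j}$. The $C_{t}$ are even endomorphisms which are natural in $M$, so they commute with one another. On the generator of $L(\lambda)$, and hence on all of $L(\lambda)$, $C_{t}$ acts as $\sum_{i}s_{i}d_{i}(\Omega^{t})$. By Lemma~\ref{L:resolvent} these scalars determine $\chi^{\lambda}$.

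The commutative algebra generated by the $C_{t}$ preserves the finite dimensional weight spaces of $M$. So $M$ is the direct sum of its primary components for this algebra, and these are submodules. Split each of them further according to the value of $|\mu|$ on its weights $\mu$, which $U$ preserves. All irreducible subquotients $L(\lambda)$ of one of the resulting summands have the same $\chi^{\lambda}$ and the same $|\lambda|$. Now apply Lemma~\ref{L:wt}.
\end{proof}

\begin{corollary}\label{C:eigen}
Let $M$ be a highest weight supermodule of weight $\lambda$. Then $\prod_{j}(\Omega-a_{j})=0$ on $M\otimes V$, and $F_{r}M$ is the generalized $r$-eigenspace of $\Omega$. It has a finite filtration whose factors are highest weight supermodules of weights $\lambda+\varepsilon_{j}$ with $a_{j}\equiv r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:basic}, the $M_{j}$ form an $\Omega$-stable filtration of $M\otimes V$. The factor $M_{j}/M_{j-1}$ is zero or a highest weight supermodule of weight $\lambda+\varepsilon_{j}$, and $\Omega$ acts on it as $a_{j}$. So the generalized $r$-eigenspace is filtered by the factors with $a_{j}\equiv r$. By \eqref{E:wt} it lies in $\Op^{\wt(\lambda)-\alpha_{r}}$, and these subcategories are distinct for distinct $r$.
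\end{proof}

\section{Primitive Vectors}\label{S:primitive}

\subsection{Signatures and Poles}

Fix $\lambda$ and $r$. For $0\leq j\leq N$, let $h(j)$ be the number of $+$'s minus the number of $-$'s among the first $j$ terms of the $r$-signature of $\lambda$.

\begin{lemma}\label{L:records}
An index $j$ is $r$-conormal if and only if $h(j)>h(i)$ for all $0\leq i<j$. It is $r$-normal if and only if $h(j-1)>h(i)$ for all $j\leq i\leq N$.
\end{lemma}

\begin{proof}
This is clear for a sequence in which no $-$ precedes a $+$. Cancelling a pair replaces a stretch $c,c-1,\dots,c-1,c$ of values of $h$ by $c,c,\dots,c$, and this does not change the set of $j$ satisfying either condition.
\end{proof}

Return to the setting of \S\ref{SS:resolvent}. Let $\theta_{1}$ be the projection of $M\otimes V$ onto $F_{r}M$ along the other generalized eigenspaces of $\Omega$, and put $\theta_{t}=(\Omega-r)^{t-1}\theta_{1}$ for $t\geq1$.

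\begin{lemma}\label{L:poles}
Let $t\geq 1$. The scalar $\sum_{i\leq j}s_{i}d_{i}(\theta_{t})$ is zero if $t>h(j)$ and nonzero if $t=h(j)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:eigen}, $(u-\Omega)^{-1}=\sum_{l\geq0}\Omega^{l}u^{-l-1}$ is a rational function of $u$, and $\theta_{t}$ is the coefficient of $(u-r)^{-t}$ in its partial fraction expansion. By Lemma~\ref{L:resolvent}, the scalar in question is therefore the coefficient of $(u-r)^{-t}$ in the expansion of $\chi_{j}$. But by the definition of the signature, $\chi_{j}$ is $(u-r)^{-h(j)}$ times a function with neither a zero nor a pole at $r$.
\end{proof}

\subsection{Primitive Vectors in $L(\lambda)\otimes V$}

We now take $M=L(\lambda)$.

\begin{lemma}\label{L:leading}
Every primitive vector $w\in L(\lambda)\otimes V$ has weight $\lambda+\varepsilon_{j}$ for some $j$, and $\pi(w)\neq0$. In particular, $w$ is determined up to a scalar by its weight.
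\end{lemma}

\begin{proof}
Write $w=\sum_{i\leq j}w_{i}\otimes v_{i}$ with $w_{j}\neq 0$. If $y\in U^{+}$ has positive weight, then the $v_{j}$-component of $yw=0$ is $yw_{j}$. So $w_{j}$ is primitive in $L(\lambda)$, and is therefore a multiple of $v$. Given two primitive vectors of the same weight, some nontrivial combination of them is killed by $\pi$, and so is zero.
\end{proof}

\begin{theorem}\label{T:primitive}
The weights of the primitive vectors in $F_{r}L(\lambda)$ are exactly the $\lambda+\varepsilon_{j}$ with $j$ an $r$-conormal index for $\lambda$.
\end{theorem}

\begin{proof}
Suppose that $j$ is $r$-conormal, and put $t=h(j)\geq1$. Lemmas~\ref{L:records} and~\ref{L:poles} show that $d_{i}(\theta_{t})=0$ for $i<j$ and that $d_{j}(\theta_{t})\neq0$. Let $i\leq j$ be minimal with $\theta_{t}z_{i}\neq0$. Then $\theta_{t}z_{i}$ is primitive by Lemma~\ref{L:basic}(ii), so $d_{i}(\theta_{t})\neq0$ by Lemma~\ref{L:leading}. Hence $i=j$, and $\theta_{t}z_{j}\in F_{r}L(\lambda)$ is primitive of weight $\lambda+\varepsilon_{j}$.

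Conversely, let $w\in F_{r}L(\lambda)$ be primitive. By Lemma~\ref{L:leading} and \eqref{E:wt}, it has weight $\lambda+\varepsilon_{j}$ for some $j$ with $a_{j}\equiv r$. Suppose that $j$ is not $r$-conormal. Choose $g\in\{0,\dots,j-1\}$ with $h(g)$ as large as possible. By Lemma~\ref{L:records},
\begin{equation}\label{E:low}
h(i)-h(g)\leq0\qquad(g<i\leq j).
\end{equation}

Let $V'$ be the span of $v_{g+1},\dots,v_{N}$, and let $U'=\Dist(GL(V'))\subseteq U$. Then $M'=U'v$ is a highest weight $U'$-supermodule, of weight $\lambda'=\sum_{i>g}\lambda_{i}\varepsilon_{i}$. By \eqref{E:ab}, the numbers $a_{i},b_{i}$ with $i>g$ are the same for $\lambda'$ as for $\lambda$. So the partial sums of the $r$-signature of $\lambda'$ are the $h(i)-h(g)$. Let $\theta'$ be the projection of $M'\otimes V'$ onto $F_{r}M'$, formed with respect to $U'$. By \eqref{E:low} and Lemma~\ref{L:poles}, applied to $M'$ with $t=1$,
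\begin{equation}\label{E:vanish}
\pi\theta'z_{i}=0\qquad(g<i\leq j).
\end{equation}

Write $w=\sum_{i\leq j}w_{i}\otimes v_{i}$ and put $w'=\sum_{g<i\leq j}w_{i}\otimes v_{i}$. For $g<i\leq j$, the PBW theorem shows that every element of $U^{-}$ of weight $\varepsilon_{j}-\varepsilon_{i}$ lies in $U'$, so $w_{i}\in M'$. Thus $w'\in M'\otimes V'$, and $\pi(w')=\pi(w)\neq0$. The projection $V\to V'$ along $v_{1},\dots,v_{g}$ is $U'$-linear, so $w'$ is primitive for $U'$, of weight $\lambda'+\varepsilon_{j}$. Since $a_{j}\equiv r$, it lies in $F_{r}M'$ by \eqref{E:wt}; that is, $\theta'w'=w'$.

On the other hand, $w'\in\sum_{g<i\leq j}(U')^{-}z_{i}$ by Lemma~\ref{L:basic}(i) and weights. As $\pi\theta'$ is $(U')^{-}$-linear, \eqref{E:vanish} gives $\pi(w')=\pi\theta'w'=0$. This is a contradiction.
\end{proof}

\subsection{The Dual of the Natural Supermodule}\label{SS:dual}

Put $i'=N+1-i$. Give $V^{*}$ the ordered basis $\hat v_{i}=v_{i'}^{*}$, and mark all objects attached to $GL(V^{*})$ and this basis with a hat. The action on $V^{*}$ induces an isomorphism of Hopf superalgebras
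\[
U\longrightarrow\hat U,\qquad e_{i,j}\mapsto-(-1)^{\bar v_{i}(\bar v_{i}+\bar v_{j})}\hat e_{j',i'}.
\]
It respects the triangular decompositions, so it identifies the two categories $\Op$ and their primitive vectors. The weight $\lambda$ corresponds to $\hat\lambda$, where $\hat\lambda_{i'}=-\lambda_{i}$. From \eqref{E:ab},
\[
\hat a_{i'}=m-n-b_{i},\qquad \hat b_{i'}=m-n-a_{i}.
\]
So for $\hat r=m-n-r$, the $\hat r$-signature of $\hat\lambda$ is the $r$-signature of $\lambda$ read backwards, with $+$ and $-$ interchanged. This operation respects cancellation. Hence $j'$ is $\hat r$-conormal for $\hat\lambda$ if and only if $j$ is $r$-normal for $\lambda$.

By Corollary~\ref{C:eigen}, $L(\lambda)\otimes V^{*}=\bigoplus_{r}\hat F_{\hat r}L(\lambda)$, and $\hat F_{\hat r}L(\lambda)$ is filtered by highest weight supermodules of weights $\lambda-\varepsilon_{j}$ with $b_{j}\equiv r$. By \eqref{E:wt} it follows that
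\begin{equation}\label{E:EF}
E_{r}L(\lambda)=\hat F_{\hat r}L(\lambda).
\end{equation}
Theorem~\ref{T:primitive} for $GL(V^{*})$ now reads as follows.

\begin{corollary}\label{C:normal}
The weights of the primitive vectors in $E_{r}L(\lambda)$ are exactly the $\lambda-\varepsilon_{j}$ with $j$ an $r$-normal index for $\lambda$.
\end{corollary}

\section{Translation Functors}\label{S:translation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The supermodules $L(\lambda)$, $V$ and $V^{*}$ are irreducible, hence self-dual. So $L(\lambda)\otimes V$ and $L(\lambda)\otimes V^{*}$ are self-dual. Duality preserves each $\Op^{\nu}$, so $F_{r}L(\lambda)$ and $E_{r}L(\lambda)$ are self-dual too. By \S\ref{SS:dual}, and in particular \eqref{E:EF}, the remaining assertions of (i) are those of (ii) for $GL(V^{*})$. It therefore suffices to consider $Q=F_{r}L(\lambda)$.

By Theorem~\ref{T:primitive}, $Q\neq0$ if and only if $\varphi_{r}^{*}(\lambda)\neq0$. Assume this is the case, and let $Q'$ be any nonzero submodule of $Q$. Choose a primitive vector $w\in Q'$ of weight $\mu=\lambda+\varepsilon_{j}$, with $j$ as large as possible. Then $j$ is $r$-conormal for $\lambda$. A primitive vector in $Uw$ has weight $\lambda+\varepsilon_{i}\leq\mu$ for some $i$, which forces $i=j$, so it is a multiple of $w$. Hence $Uw$ is irreducible, and $Uw\cong L(\mu)$.

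We claim that $j$ is the largest $r$-conormal index. Dualizing the inclusion of $Uw$ gives a surjection $L(\lambda)\otimes V\to L(\mu)$, and adjunction gives a nonzero map $L(\lambda)\to L(\mu)\otimes V^{*}$. By \eqref{E:wt} its image lies in $E_{r}L(\mu)$. So $j$ is $r$-normal for $\mu$, by Corollary~\ref{C:normal}. The $r$-signature of $\mu$ is that of $\lambda$ with the $+$ in position $j$ changed to $-$. Its partial sums are therefore $h(j)-1$ at $j-1$, and $h(i)-2$ at each $i\geq j$. Lemma~\ref{L:records} for $\mu$ gives $h(j)-1>h(i)-2$, that is, $h(i)\leq h(j)$ for all $i\geq j$. By the same lemma for $\lambda$, no $i>j$ is $r$-conormal. This proves the claim.

Thus $\mu=\tilde f_{r}^{*}(\lambda)$, and by Lemma~\ref{L:leading} the line $kw$ does not depend on $Q'$. In other words, $Uw\cong L(\mu)$ is contained in every nonzero submodule of $Q$. So $Q$ is indecomposable with socle $L(\mu)$, and by self-duality its cosocle is $L(\mu)$ as well.

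If $\varphi_{r}^{*}(\lambda)>1$, then $Q$ has primitive vectors of two different weights by Theorem~\ref{T:primitive}, so it is reducible. If $\varphi_{r}^{*}(\lambda)=1$, then $\mu$ is the only weight of a primitive vector in $Q$. It is then a maximal weight of $Q$, so $Q_{\mu}$ is spanned by primitive vectors and equals $kw$. The kernel of the surjection $Q\to L(\mu)$ therefore does not contain $w$. As every nonzero submodule contains $w$, this kernel is zero and $Q$ is irreducible.
\end{proof}

\end{document}
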